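\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\usepackage{hyperref}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\def\E{\mathbb E}
\def\P{\mathbb P}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Var{\operatorname{Var}}
\def\Cov{\operatorname{Cov}}
\def\TV{d_{\rm TV}}
\def\wh{\widehat}
\def\eps{\epsilon}

\theoremstyle{plain}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{problem}{Problem}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\begin{document}

\title{On the mixing of linear time series: necessary and sufficient conditions}
\author{Claude}
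\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mixing conditions underlie much of time series analysis. For linear processes they have been characterized when the innovations are Gaussian, while only sufficient conditions have been available otherwise. We approach the problem as one of detecting a signal in noise. This gives a necessary and sufficient condition for the absolute regularity of a causal invertible linear process, with no moment assumptions. The condition is explicit in terms of the filter and of the tails and smoothness of the innovations. When the innovations have finite Fisher information, we also find the exact order of the $\beta$-mixing coefficients. If they satisfy a Poincar\'e inequality as well, we prove that the $\alpha$-, $\beta$- and $\rho$-mixing coefficients are all comparable to those of the Gaussian process with the same spectrum. The theorems of Kolmogorov--Rozanov and Helson--Sarason thus extend to non-Gaussian linear processes. Finally, by computing the precision with which extremes can be predicted, we show that the Poincar\'e inequality cannot be replaced by any finite number of moments.
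\end{abstract}

\section{Introduction}\label{sect:intro}

Consider the linear time series
\begin{equation}\label{e:Y}
Y_t=\sum_{j=0}^\infty a_j\eps_{t-j},\qquad t\in\Z,
\end{equation}
with iid innovations $\eps_t$. A large part of the limit theory for dependent data assumes that the series is strongly mixing ($\alpha$-mixing), absolutely regular ($\beta$-mixing) or $\rho$-mixing \citep{doukhan,bradley}. To apply this theory to \eqref{e:Y}, one has to know which filters $(a_j)$ and which innovation laws have these properties.

For Gaussian innovations the answer is classical. \citet{KR} proved that the $\alpha$- and $\rho$-mixing coefficients are comparable. \citet{HS} and \citet{sarason} found the spectral densities for which they vanish in the limit, and \citet{IS} did the same for $\beta$-mixing; see \citet{IR}.

Much less is known for other innovations. Some smoothness is needed, since an AR(1) series with Bernoulli noise can fail to mix \citep{andrews}. ARMA models with absolutely continuous noise are absolutely regular \citep{mokkadem}. For general filters, the standard results are the sufficient conditions of \citet{gorodetskii}, \citet{withers} and \citet{PT}, which are still the ones in use \citep[see, e.g.,][]{zahle,KS}. They assume an innovation density of bounded variation and a summable filter with $\sum_j a_jz^j\ne0$ for $|z|\le1$. If $\E|\eps_0|^\delta<\infty$, then Pham and Tran obtain
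\begin{equation}\label{e:PT}
\beta(n)\le C\sum_{k\ge n}\Big(\sum_{j\ge k}|a_j|\Big)^{\delta/(1+\delta)}.
\end{equation}
For $|a_j|\asymp j^{-v}$ and $\delta=2$, this is useful when $v>5/2$, and Gorodetskii's condition for strong mixing requires $v>2$. In the Gaussian case $v>1$ suffices. To our knowledge, no necessary and sufficient condition for \eqref{e:Y} to mix has been available outside the Gaussian case.

Our approach is related to the work of \citet{VSC} on forecasting extreme events \citep[see also][]{BS}. They show that an optimal predictor thresholds a density ratio, as in the Neyman--Pearson lemma. In a linear model, a future value is a signal determined by the past plus independent noise, so the ratio is explicit. When the innovations are heavy-tailed, regular variation then gives the limiting precision of the predictor. They predict one future value and do not consider mixing. We adapt their precision calculation in Section \ref{subsect:heavy}. For our other results, we write the \emph{entire future} as a signal plus noise. The signal becomes an infinite sequence, and mixing depends on whether the best test can detect it in the noise.

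Theorem \ref{thm:beta} characterizes absolute regularity in this way. Corollary \ref{cor:explicit} makes the criterion explicit. For example, if $|a_j|\asymp j^{-v}$, then the series is absolutely regular if and only if
\begin{equation}\label{e:threshold}
v>\frac1p+\frac1\gamma .
\end{equation}
Here $p$ is the tail index of the innovations, taken to be $2$ when the variance is finite. The index $\gamma\in(0,2]$ measures the smoothness of their density. It equals $2$ for Student or Laplace noise and $1$ for uniform or exponential noise. Theorem \ref{thm:rate} gives the exact order of $\beta(n)$ when the Fisher information is finite. With finite variance, the order is $n^{1-v}$ for every $v>1$, whereas \eqref{e:PT} with $\delta=2$ gives $O(n^{(5-2v)/3})$ for $v>5/2$.

Theorem \ref{thm:gauss} treats all minimum-phase filters, including those that are not summable or that vanish on the unit circle. It transfers the Gaussian theory of all three mixing conditions to innovations with finite Fisher information and a Poincar\'e inequality. Theorem \ref{thm:heavy} shows that the transfer of strong mixing fails for every regularly varying law. Table \ref{tab:summary} collects the criteria. We do not characterize strong mixing in the absence of a Poincar\'e inequality, and we do not treat two-sided filters.

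\begin{table}[ht]
\centering\small
\begin{tabular}{|p{5.2cm}|c|c|c|}
\hline
\textbf{Innovations} & \textbf{Mixing} & \textbf{Equivalent condition} & \textbf{Result}\\
\hline
General density & $\beta$ & $\sum_t\omega(D_t)<\infty$ a.s. & Theorem \ref{thm:beta}\\
\hline
Smoothness $\gamma$, finite variance & $\beta$ & $\sum_kA_2(k)^\gamma<\infty$ & Corollary \ref{cor:explicit}\\
\hline
Smoothness $\gamma$, tail index $p<2$, $p\ne\gamma$ & $\beta$ & $\sum_kA_{p\vee\gamma}(k)^{p\wedge\gamma}<\infty$ & Corollary \ref{cor:explicit}\\
\hline
Finite Fisher information and finite variance & $\beta$ & Ibragimov--Solev & Corollary \ref{cor:spectral}\\
\hline
Finite Fisher information and a Poincar\'e inequality & $\alpha$, $\rho$ & Helson--Sarason & Corollary \ref{cor:spectral}\\
\hline
\end{tabular}
\caption{The criteria proved in this paper. The hypotheses on the filter are given in each statement. Here $A_q(k)=(\sum_{j\ge k}|a_j|^q)^{1/q}$, and $\omega$ and $D$ are defined in Section \ref{subsect:ratio}.}
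\label{tab:summary}
\end{table}

\emph{The paper is organized as follows.} Section \ref{sect:found} expresses mixing as a prediction problem. Section \ref{sect:beta} treats absolute regularity. Section \ref{subsect:gauss} compares \eqref{e:Y} with its Gaussian counterpart, and Section \ref{subsect:heavy} studies the effect of extremes. The Appendix contains the proofs of the auxiliary lemmas.

\section{Foundations: Mixing as Optimal Prediction}\label{sect:found}

In this section, we define the mixing coefficients and relate them to the precision of event predictors (Section \ref{subsect:coef}). We then write the future of the series as a signal plus noise (Section \ref{subsect:ratio}).

\subsection{Mixing Coefficients and Precision}\label{subsect:coef}

Let $a(z)=\sum_{j\ge0}a_jz^j$ with $a_0=1$, and write $1/a(z)=\sum_{j\ge0}b_jz^j$ as a formal power series. The following assumption is in force throughout.

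\begin{assumption}\label{a:main}
The $\eps_t$ are iid with a Lebesgue density $f$, and \eqref{e:Y} converges almost surely. The series is invertible, that is, $\sigma(Y_s,\,s\le t)=\sigma(\eps_s,\,s\le t)$ up to null sets.
\end{assumption}

Invertibility holds if $\E|\eps_0|^\delta<\infty$ and $a,b\in\ell^\delta$ for some $\delta\in(0,1]$, since then $\eps_t=\sum_jb_jY_{t-j}$. By Beurling's theorem, it also holds if $\eps_0$ is centered with finite variance and $a(z)$ is an outer function in $H^2$ (a \emph{minimum-phase} filter). We use invertibility only for lower bounds on mixing coefficients.

\begin{definition}
For $n\ge1$, let ${\cal P}_n=\sigma(Y_s,\,s\le-n)$ and ${\cal F}=\sigma(Y_t,\,t\ge0)$. Set
\[
\alpha(n)=\sup_{A\in{\cal P}_n,\,B\in{\cal F}}|\P(A\cap B)-\P(A)\P(B)|,\qquad
\rho(n)=\sup_{U\in L^2({\cal P}_n),\,V\in L^2({\cal F})}{\rm Corr}(U,V).
\]
Let $\beta(n)$ be the total variation distance between the joint law of $(Y_s)_{s\le-n}$ and $(Y_t)_{t\ge0}$ and the product of their laws. The series is strongly mixing, $\rho$-mixing or absolutely regular if the respective coefficient tends to zero.
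\end{definition}

Total variation is normalized as $\TV(\mu,\nu)=\sup_B|\mu(B)-\nu(B)|$, and the distance between random elements means that between their laws. Recall that $2\alpha(n)\le\beta(n)$ and $4\alpha(n)\le\rho(n)$. The coefficients are non-increasing in $n$. Each is the limit, as $T\to\infty$, of the coefficient computed with $\sigma(Y_0,\dots,Y_T)$ in place of $\cal F$.

\begin{problem}
Characterize each mixing property of \eqref{e:Y} in terms of $a$ and $f$.
\end{problem}

\begin{remark}\label{rem:precision}
Following \citet{VSC}, call an alarm $A\in{\cal P}_n$ \emph{calibrated} for a target $B\in\cal F$ if $\P(A)=\P(B)=u$, and call $\P(B\mid A)$ its \emph{precision}. The definitions give
\[
|\P(B\mid A)-u|\le\min\{\alpha(n)/u,\ (1-u)\rho(n)\}.
\]
So $\alpha(n)$ limits the prediction of common events, while $\rho(n)$ also limits the precision attainable as $u\downarrow0$.
\end{remark}

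\subsection{The Future as a Signal plus Noise}\label{subsect:ratio}

Sequences are indexed by $t\ge0$, and $(b*x)_t=\sum_{k=0}^tb_kx_{t-k}$. Let
\[
\wh Y_t=\sum_{j\ge1}a_{t+j}\eps_{-j},\qquad t\ge0 .
\]
This is the statistic that \citet{VSC} threshold in order to predict exceedances of $Y_t$ optimally at time $-1$. As in \citet{gorodetskii} and \citet{PT}, we pass to the residuals $\wh\eps=b*(Y_t)_{t\ge0}$. The transformation is triangular with unit diagonal, so the residuals generate $\cal F$. With $\xi=(\eps_t)_{t\ge0}$, they satisfy
\begin{equation}\label{e:resid}
\wh\eps=\xi+b*\wh Y=\xi+\sum_{j\ge1}h_j\eps_{-j},\qquad h_j:=b*(a_{t+j})_{t\ge0}.
\end{equation}
Series of sequences converge coordinatewise. Since $\sum_{k=0}^mb_ka_{m-k}=0$ for $m\ge1$, we also have
\begin{equation}\label{e:hj}
h_j(t)=-\sum_{i=0}^{j-1}a_i\,b_{t+j-i}.
\end{equation}
Thus each $h_j$ is a finite linear combination of shifts of $b$.

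Let $\eps'$ be an independent copy of $\eps$. The variables $\eta_j=\eps_{-j}-\eps'_{-j}$ are iid and symmetric. Put
\[
D^{(n)}=\sum_{j\ge n}h_j\eta_j,\qquad D=D^{(1)},\qquad N_n=\sum_{1\le j<n}h_j\eps_{-j}.
\]
Then $D=b*(\wh Y-\wh Y')$ is the filtered difference between the forecasts issued from two independent pasts. Finally, define
\[
\omega(s)=\frac12\int\Big(\sqrt{f(y)}-\sqrt{f(y-s)}\Big)^2dy,\qquad \Omega(x)=\sum_{t\ge0}\omega(x_t).
\]
The function $\omega$ is even and continuous, and $\sqrt\omega$ is subadditive. In particular,
\begin{equation}\label{e:subadd}
\omega(s+s')\le2\omega(s)+2\omega(s').
\end{equation}

\begin{lemma}\label{lem:test}
(i) Let $Q_X$ be the conditional law of a random element $U$ given $X$, and let $X'$ be an independent copy of $X$. The $\beta$-coefficient of the pair $(X,U)$ satisfies
\[
\beta(X,U)\le\E\,\TV(Q_X,Q_{X'})\le2\beta(X,U).
\]
In particular, with $d_n(x)=\TV(\xi+N_n,\ \xi+N_n+x)$,
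\begin{equation}\label{e:beta-dn}
\beta(n)\le\E\,d_n(D^{(n)})\le2\beta(n).
\end{equation}

(ii) For every deterministic sequence $x$,
\begin{equation}\label{e:kakutani}
1-e^{-\Omega(x)}\le\TV(\xi,\xi+x)\le\sqrt{2\Omega(x)}.
\end{equation}
The upper bound also holds for $d_n(x)$.
\end{lemma}

\begin{proof}
(i) We have $\beta(X,U)=\E\,\TV(Q_X,\E Q_{X'})$. The first inequality follows from convexity and the second from the triangle inequality. Now take $X=(\eps_s)_{s\le-n}$ and $U=\wh\eps$. By \eqref{e:resid}, $Q_X$ and $Q_{X'}$ are translates of the law of $\xi+N_n$, and the two translations differ by $D^{(n)}$.

(ii) On the coordinates $t\le T$, the distance is attained by the Neyman--Pearson test that thresholds the density ratio $\prod_tf(y_t-x_t)/f(y_t)$ at one. The Hellinger affinity of the two laws is $H=\prod_{t\le T}(1-\omega(x_t))$, and $1-H\le\TV\le\sqrt{1-H^2}$. Use $1-\sum_{t\le T}\omega(x_t)\le H\le\exp(-\sum_{t\le T}\omega(x_t))$ and let $T\to\infty$. Adding the independent sequence $N_n$ cannot increase the distance.
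\end{proof}

Part (ii) is the argument of \citet{kakutani}, which \citet{shepp} applied to translates of an iid sequence.

\section{Absolute Regularity of Linear Time Series}\label{sect:beta}

In this section, we first characterize absolute regularity for a general density. We then express the criterion in terms of the coefficients $a_j$ and determine the rate of mixing.

\subsection{A General Characterization}

For necessity, we need the effect of a single innovation to be undetectable far in the future.

\begin{assumption}\label{a:b}
For every $c\in\R$, we have $\sum_k\omega(cb_k)<\infty$.
\end{assumption}

If $f$ has bounded variation, then $\omega(s)\le\frac12\int|f(y)-f(y-s)|dy\le C|s|$, so it suffices that $b\in\ell^1$. By Wiener's lemma, this covers the setting of \eqref{e:PT}. If $\sqrt f$ has a square-integrable weak derivative, then the \emph{Fisher information} $I=4\int((\sqrt f)')^2$ is finite and
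\begin{equation}\label{e:fisher}
\omega(s)\le Is^2/8 .
\end{equation}
In that case it suffices that $b\in\ell^2$.

\begin{theorem}\label{thm:beta}
Under Assumption \ref{a:b}, the series $Y$ is absolutely regular if and only if
\begin{equation}\label{e:criterion}
\sum_{t\ge0}\omega(D_t)<\infty\quad\text{almost surely.}
\end{equation}
If \eqref{e:criterion} fails, then $\beta(n)\ge1/2$ for all $n$. The sufficiency of \eqref{e:criterion} does not require Assumption \ref{a:b}.
\end{theorem}

\begin{proof}
Write $\Omega_T(x)=\sum_{t>T}\omega(x_t)$.

\emph{Sufficiency.} By Lemma \ref{lem:test}, it is enough to prove that $\Omega(D^{(n)})\to0$ in probability. Let $R(\eps)=\sum_{j\ge1}h_j\eps_{-j}$, and let $\eps''$ be a third independent copy of $\eps$. Let $\eps^*$ agree with $\eps$ at times $s>-n$ and with $\eps'$ at times $s\le-n$. Then
\[
D^{(n)}=\big[R(\eps)-R(\eps'')\big]-\big[R(\eps^*)-R(\eps'')\big],
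\]
and each bracket has the law of $D$. By \eqref{e:subadd}, for all $\delta>0$,
\[
\sup_n\P\big(\Omega_T(D^{(n)})>4\delta\big)\le2\,\P\big(\Omega_T(D)>\delta\big).
\]
The right side tends to zero as $T\to\infty$, by \eqref{e:criterion}. For each fixed $t$, $D_t^{(n)}$ is the remainder of a convergent series, so $\omega(D_t^{(n)})\to0$ almost surely. Together, these two facts give the claim.

\emph{Necessity.} By \eqref{e:hj}, \eqref{e:subadd} and Assumption \ref{a:b}, $\Omega$ is finite at every finite linear combination of the $h_j$. In particular, $\Omega(N_n)<\infty$ and $\Omega(D-D^{(n)})<\infty$. The event $\{\Omega(D^{(n)})=\infty\}$ is therefore the same for all $n$, and it is a tail event of $(\eta_j)$. If \eqref{e:criterion} fails, it has probability one.

Fix $n$ and a sequence $x$ with $\Omega(x)=\infty$, and retain only the coordinates $t>T$. On these coordinates, $\xi$ and $\xi+x$ are at distance one, by \eqref{e:kakutani}. Conditioning on $N_n$ shows that $\xi+N_n$ is within
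\[
\delta_T=\E\min\big\{1,\sqrt{2\Omega_T(N_n)}\big\}
\]
of $\xi$, and that $\xi+N_n+x$ is within $\delta_T$ of $\xi+x$. Hence $d_n(x)\ge1-2\delta_T$. Dominated convergence gives $\delta_T\to0$, so $d_n(x)=1$. By \eqref{e:beta-dn}, $\beta(n)\ge1/2$.
\end{proof}

\subsection{Explicit Criteria}

We write $\asymp$ when the ratio of two quantities lies between positive constants.

\begin{definition}
The density $f$ has \emph{smoothness index} $\gamma\in(0,2]$ if $\omega(s)\asymp\min(1,|s|^\gamma)$ on $\R$. It has \emph{tail index} $p$ if $\P(|\eps_0|>x)\asymp x^{-p}$ for large $x$.
\end{definition}

Plancherel's formula and Fatou's lemma give $\omega(s)\ge c\min(1,s^2)$ for every density. By \eqref{e:fisher}, finite Fisher information thus implies $\gamma=2$. This includes the Student, Laplace and symmetric stable laws. The uniform, exponential and Pareto laws have $\gamma=1$.

We shall need two standard facts about random series. Their proofs are in Section \ref{app:series}.

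\begin{lemma}\label{lem:signs}
Suppose that the series $Z_t=\sum_jc_{t,j}\eta_j$ converge almost surely, and let $\sigma_t=(\sum_jc_{t,j}^2\eta_j^2)^{1/2}$.

(i) For $\gamma\in(0,2]$, $Z\in\ell^\gamma$ almost surely if and only if $\sigma\in\ell^\gamma$ almost surely.

(ii) We have $\frac3{32}\,\E\min(1,\|\sigma\|_2)\le\E\min(1,\|Z\|_2)\le\E\min(1,\|\sigma\|_2)$.
\end{lemma}

\begin{lemma}\label{lem:V}
Let $V(c)=(\sum_jc_j^2\eta_j^2)^{1/2}$. The constants below depend only on $f$ (and on $r$).

(i) If $\E\eps_0^2<\infty$, then $\E V(c)^2=\|c\|_2^2\,\E\eta_1^2$, and $\P(V(c)\ge\delta\|c\|_2)\ge\delta$ for some $\delta>0$.

(ii) If $f$ has tail index $p<2$, then for all $x>0$ and $r>p$,
\[
\P(V(c)>x)\asymp\min(1,\|c\|_p^p\,x^{-p})\qquad\text{and}\qquad\E\min(1,|x\eta_1|^r)\le Cx^p .
\]
\end{lemma}

We also use the following observation, in which the $X_t$ are non-negative random variables, $w_t\ge0$ and $\delta>0$:
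\begin{equation}\label{e:weights}
\text{if }\P(X_t\ge w_t)\ge\delta\text{ for all }t\text{ and }\sum_tX_t<\infty\text{ a.s., then }\sum_tw_t<\infty.
\end{equation}
Indeed, choose an event $G$ with $\P(G)\ge1-\delta/2$ on which $\sum_tX_t\le K$. Then $K\ge\sum_t\E[X_t;G]\ge\frac\delta2\sum_tw_t$.

Recall that $A_q(k)=(\sum_{j\ge k}|a_j|^q)^{1/q}$.

\begin{corollary}\label{cor:explicit}
Suppose that $f$ has smoothness index $\gamma$ and that $a,b\in\ell^{\gamma\wedge1}$. Then $Y$ is absolutely regular if and only if $\wh Y-\wh Y'\in\ell^\gamma$ almost surely. This is equivalent to:

(i) $\sum_k\E\min\big(1,A_2(k)^2\eta_1^2\big)<\infty$, if $\gamma=2$, with no assumption on the tails;

(ii) $\sum_kA_2(k)^\gamma<\infty$, if $\E\eps_0^2<\infty$;

(iii) $\sum_kA_{p\vee\gamma}(k)^{p\wedge\gamma}<\infty$, if $f$ has tail index $p<2$ and $p\ne\gamma$.
\end{corollary}

\begin{proof}
Here $\Omega(x)<\infty$ if and only if $x\in\ell^\gamma$, so Assumption \ref{a:b} holds. Convolution with $a$ and convolution with $b$ are mutually inverse bounded maps on $\ell^\gamma$. The first claim now follows from Theorem \ref{thm:beta}. By Lemma \ref{lem:signs}(i), the criterion is that almost surely
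\[
S:=\sum_{t\ge0}\sigma_t^\gamma<\infty,\qquad\text{where }\ \sigma_t^2=\sum_{j\ge1}a_{t+j}^2\eta_j^2 .
\]

If $\gamma=2$, then $S=\sum_jA_2(j)^2\eta_j^2$, and (i) follows from the three-series theorem.

In case (ii) put $q=2$, and in case (iii) with $p>\gamma$ put $q=p$. Lemma \ref{lem:V} gives $\E\sigma_t^\gamma\le CA_q(t+1)^\gamma$ and $\P(\sigma_t\ge\delta A_q(t+1))\ge\delta$. The first bound proves sufficiency. The second, together with \eqref{e:weights}, proves necessity.

It remains to treat $p<\gamma$. Since $\gamma/2\le1$,
\[
\sup_jA_\gamma(j)^\gamma|\eta_j|^\gamma\le S\le\sum_jA_\gamma(j)^\gamma|\eta_j|^\gamma .
\]
If $\sum_jA_\gamma(j)^p<\infty$, then the right side is almost surely finite, by Lemma \ref{lem:V}(ii) with $r=\gamma$. Otherwise $\sum_j\P(A_\gamma(j)|\eta_j|>K)=\infty$ for every $K$, and the left side is almost surely infinite by the Borel--Cantelli lemma.
\end{proof}

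\begin{example}
Let $|a_j|\asymp j^{-v}$ in Corollary \ref{cor:explicit}. Then $A_q(k)\asymp k^{1/q-v}$, and (ii) and (iii) reduce to \eqref{e:threshold}. The condition is $v>1$ for Laplace noise and for Student noise with finite variance. It is $v>3/2$ for uniform, exponential and Cauchy noise.
\end{example}

\begin{remark}
The proofs of sufficiency use only the upper bounds on $\omega$ and on the tails. They therefore apply, with $\gamma=1$, to every density of bounded variation.
\end{remark}

\begin{remark}
For symmetric regularly varying innovations, \citet{VSC} identify the optimal extremal precision at horizon $k$ as $\lambda_k=A_p(k)^p/A_p(0)^p$. When $\gamma<p<2$, condition (iii) reads $\sum_k\lambda_k^{\gamma/p}<\infty$. In this range, the predictability of single extremes determines whether the whole series is absolutely regular.
\end{remark}

\subsection{The Exact Rate of Mixing}

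A lower bound on $\beta(n)$ requires a test that is insensitive to the innovations between the past and the future. The next lemma supplies one, by thresholding a statistic that is monotone in the signal.

\begin{lemma}\label{lem:monotone}
Let $N$ be a random sequence independent of $\xi$, with $\P(\|N\|_2\le L)\ge1/2$. There is a $c>0$, depending only on $L$ and $f$, such that for all $x$,
\[
\TV(\xi+N,\ \xi+N+x)\ge c\min(1,\|x\|_2).
\]
\end{lemma}
\begin{proof}
See Section \ref{app:monotone}.
\end{proof}

\begin{theorem}\label{thm:rate}
Suppose that $I<\infty$ and $a,b\in\ell^1$. Then, with constants that do not depend on $n$,
\[
\beta(n)\asymp\E\min(1,V_n),\qquad\text{where }\ V_n=\Big(\sum_{k\ge n}A_2(k)^2\eta_k^2\Big)^{1/2}.
\]
\end{theorem}

\begin{proof}
By the zero--one law, either $V_1=\infty$ or $V_1<\infty$ almost surely. In the first case $V_n=\infty$ for all $n$, and Corollary \ref{cor:explicit}(i) and Theorem \ref{thm:beta} give $\beta(n)\ge1/2$. Assume that $V_1<\infty$.

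We have $A_2(j)/\|a\|_1\le\|h_j\|_2\le\|b\|_1A_2(j)$, so Lemma \ref{lem:signs}(ii) gives
\[
\E\min(1,\|D^{(n)}\|_2)\asymp\E\min(1,V_n).
\]
In view of \eqref{e:beta-dn}, it remains to show that $d_n(x)\asymp\min(1,\|x\|_2)$, uniformly in $n$ and $x$. The upper bound follows from \eqref{e:kakutani} and \eqref{e:fisher}.

For the lower bound, let $N_n'$ be defined like $N_n$ from $\eps'$. Chebyshev's inequality, applied conditionally on $(|\eta_j|)$, yields
\[
\P(\|N_n-N_n'\|_2>L)\le\E\min\big(1,\|b\|_1^2V_1^2/L^2\big)\le1/2
\]
for a large $L$ that does not depend on $n$. By Fubini's theorem, there is a deterministic $y$ with $\P(\|N_n-y\|_2\le L)\ge1/2$. Replacing $N_n$ by $N_n-y$ does not change $d_n$, so Lemma \ref{lem:monotone} applies.
\end{proof}

\begin{example}
Suppose that the series in Theorem \ref{thm:rate} is absolutely regular, and apply Lemma \ref{lem:V}. If the variance is finite, then
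\[
\beta(n)\asymp\Big(\sum_{j\ge n}(j-n+1)a_j^2\Big)^{1/2}.
\]
If the tail index is $p<2$, put $S_n=\sum_{k\ge n}A_2(k)^p$. Then $\beta(n)\asymp\int_0^1\min(1,S_nx^{-p})\,dx$. For large $n$, this has order $S_n^{1/p}$ when $p>1$, order $S_n\log(1/S_n)$ when $p=1$, and order $S_n$ when $p<1$.
\end{example}

\section{Strong Mixing and $\rho$-Mixing}\label{sect:strong}

In this section, we show that the spectral density determines all three mixing properties when the innovations are smooth and light-tailed. We then show that it does not when they are heavy-tailed.

\subsection{Comparison with the Gaussian Model}\label{subsect:gauss}

Assume in this subsection that $\E\eps_0=0$, $\E\eps_0^2=1$, and $a(z)$ is an outer function in $H^2$. No summability of $a$ or $b$ is required.

Write $Y_t=\langle y_t,\eps\rangle$ with $y_t=(a_{t-s})_{s\in\Z}\in\ell^2(\Z)$, where $a_j=0$ for $j<0$. Let $P$ be the orthogonal projection onto the closed span of $\{y_t,\,t\ge0\}$. Let $\Pi_n$ be the projection onto the coordinates $s\le-n$. Since $a$ is outer, the range of $\Pi_n$ is the closed span of $\{y_t,\,t\le-n\}$. Define
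\[
\kappa_n=\|\Pi_nP\|,\qquad\chi_n=\|\Pi_nP\|_{\rm HS}\in[0,\infty].
\]
Thus $\kappa_n$ is the largest linear canonical correlation between the past and the future, and $\chi_n^2$ is the sum of the squared canonical correlations. Both depend only on the spectral density of $Y$.

We say that $f$ satisfies a \emph{Poincar\'e inequality} with constant $C_P$ if $\Var g(\eps_0)\le C_P\,\E g'(\eps_0)^2$ for all bounded $C^1$ functions $g$ with bounded derivative. Every log-concave density does so \citep{bobkov}. The Laplace and logistic laws are examples that also have $I<\infty$. With our normalization, $C_P\ge1$ and $I\ge1$.

\begin{theorem}\label{thm:gauss}
(i) There is a $c>0$, depending only on $f$, such that
\[
\rho(n)\ge\kappa_n,\qquad\alpha(n)\ge c\,\kappa_n,\qquad\beta(n)\ge c\min(1,\chi_n).
\]

(ii) If $I<\infty$, then $\beta(n)\le\sqrt{2I}\,\chi_n$.

(iii) If $I<\infty$ and $f$ satisfies a Poincar\'e inequality, then $\rho(n)\le\sqrt{C_PI}\,\kappa_n$.
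\end{theorem}

\begin{remark}
For Gaussian innovations $C_PI=1$, and we recover $\rho(n)=\kappa_n$. The way in which the proof of (iii) combines a Poincar\'e inequality with a bound on the gradient of a conditional expectation is familiar from the study of Gaussian noise channels; see \citet{KO}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
Fix $n$ and drop it from $\Pi_n$, $\kappa_n$ and $\chi_n$. Let $M_T$ be the span of $y_0,\dots,y_T$, and let $P_T$ be the projection onto it. Write $e_s$ for the standard basis vectors, and set $\eps_-=(\eps_s)_{s\le-n}$ and $\eps_+=(\eps_s)_{-n<s\le T}$.

\emph{Part (i).} Take a unit vector $y\in M_T$ with $k=\|\Pi y\|>0$. Then $\langle y,\eps\rangle=kW+W'$, where $W=\langle\Pi y,\eps\rangle/k$ is ${\cal P}_n$-measurable with unit variance. The term $W'$ is independent of $W$ and has variance at most one. The correlation of $\langle y,\eps\rangle$ with $W$ is $k$, and the supremum of $k$ over $y$ and $T$ is $\kappa$. Hence $\rho(n)\ge\kappa$.

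Let $\varphi=\arctan$, and let $W^*$ be an independent copy of $W$. The covariance inequality for bounded variables gives
\[
\pi^2\alpha(n)\ge\Cov\big(\varphi(kW+W'),\varphi(W)\big)
=\tfrac12\E\Big[\big(\varphi(kW+W')-\varphi(kW^*+W')\big)\big(\varphi(W)-\varphi(W^*)\big)\Big].
\]
The integrand is non-negative. By Lemmas \ref{lem:signs}(ii) and \ref{lem:V}(i), $\P(|W-W^*|\ge\delta)\ge\delta$ for some $\delta>0$ depending only on $f$. With $K^2=6/\delta$, Chebyshev's inequality shows that $|W|,|W^*|,|W'|\le K$ outside an event of probability at most $\delta/2$. So the integrand is at least $k\delta^2/(1+4K^2)^2$ with probability at least $\delta/2$. This proves that $\alpha(n)\ge c\kappa$.

Next, fix two pasts $\eps_-$ and $\eps_-'$, and put $w=\sum_{j\ge n}\eta_jP_Te_{-j}$ and $r=\|w\|$. If $r>0$, take $y=w/r$. Up to a common translation, the two conditional laws of $\langle y,\eps\rangle$ are those of $W'$ and $W'+r$. Threshold tests show that their distance is at least $\sup_u\P(u<W'\le u+r)$. This is at least $\frac3{20}\min(1,r)$, because $\P(|W'|<2)\ge3/4$ and $(-2,2]$ is covered by $\lceil4/r\rceil$ such intervals. Lemmas \ref{lem:test}(i), \ref{lem:signs}(ii) and \ref{lem:V}(i) now give
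\[
\beta(n)\ge\tfrac3{40}\,\E\min(1,\|w\|)\ge c\min(1,\|P_T\Pi\|_{\rm HS}).
\]
Let $T\to\infty$.

\emph{A representation of the future.} Parts (ii) and (iii) are trivial if $\kappa=1$, so let $\kappa<1$. For $y\in M_T$, we have $\|(1-\Pi)y\|^2\ge(1-\kappa^2)\|y\|^2$. If $x$ is in the range of $\Pi$, then
\[
|\langle x,y\rangle|\le\|Px\|\,\|y\|\le(1-\kappa^2)^{-1/2}\|Px\|\,\|(1-\Pi)y\|.
\]
Hence there is a unique $\Gamma x\in(1-\Pi)M_T$ such that $\langle\Gamma x,(1-\Pi)y\rangle=\langle x,y\rangle$ for all $y\in M_T$. The map $\Gamma$ is linear and of finite rank, and $\|\Gamma x\|\le(1-\kappa^2)^{-1/2}\|Px\|$. Consequently,
\begin{equation}\label{e:Gamma}
\|\Gamma\|^2\le\frac{\kappa^2}{1-\kappa^2},\qquad\|\Gamma\|_{\rm HS}^2\le\frac{\chi^2}{1-\kappa^2}.
\end{equation}
The series $\Gamma\eps_-=\sum_{s\le-n}\eps_s\Gamma e_s$ converges in $L^2$ and almost surely. For $y\in M_T$, we have $\langle y,\eps\rangle=\langle(1-\Pi)y,\ \eps_++\Gamma\eps_-\rangle$. Therefore $(Y_0,\dots,Y_T)$ is a function of the finite-dimensional vector
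\[
U=\eps_++\Gamma\eps_-,
\]
and it suffices to bound the coefficients of the pair $(\eps_-,U)$ uniformly in $T$.

\emph{Part (ii).} By Lemma \ref{lem:test}, \eqref{e:fisher} and \eqref{e:Gamma},
\[
\beta(\eps_-,U)\le\frac{\sqrt I}2\,\E\|\Gamma\eps_--\Gamma\eps_-'\|\le\sqrt{\frac I2}\,\frac{\chi}{\sqrt{1-\kappa^2}}.
\]
If $\chi^2\le1/2$, then $\kappa^2\le1/2$, and the right side is at most $\sqrt I\chi$. Otherwise $\beta(n)\le1\le\sqrt{2I}\chi$.

\emph{Part (iii).} Let $G$ be bounded and measurable, and put $g(w)=\E G(\eps_++w)$. The density of $\eps_+$ has an integrable gradient. So $g$ is $C^1$ with bounded gradient, and
\[
\partial_sg(w)=-\E\big[G(\eps_++w)\,(f'/f)(\eps_s)\big].
\]
The variables $(f'/f)(\eps_s)$ are centered and orthogonal, with variance $I$. Bessel's inequality gives
\begin{equation}\label{e:bessel}
\|\nabla g(w)\|^2\le I\,\Var G(\eps_++w).
\end{equation}
The Poincar\'e inequality holds with the same constant for finite products. Apply it to $x\mapsto g(\Gamma x)$, with $x$ restricted to finitely many coordinates, and pass to the limit by bounded convergence. With \eqref{e:bessel}, this yields
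\[
\Var g(\Gamma\eps_-)\le C_P\|\Gamma\|^2\,\E\|\nabla g(\Gamma\eps_-)\|^2\le C_PI\|\Gamma\|^2\,\E\Var\big(G(U)\mid\eps_-\big).
\]
Now $g(\Gamma\eps_-)=\E[G(U)\mid\eps_-]$, and the last expectation equals $\Var G(U)-\Var g(\Gamma\eps_-)$. Rearranging and using \eqref{e:Gamma}, we obtain
\[
\Var\E[G(U)\mid\eps_-]\le\frac{C_PI\kappa^2}{1-\kappa^2+C_PI\kappa^2}\,\Var G(U)\le C_PI\kappa^2\,\Var G(U).
\]
Bounded functions are dense in $L^2$, so $\rho(n)^2\le C_PI\kappa^2$.
\end{proof}

\begin{corollary}\label{cor:spectral}
Let $I<\infty$, and let $w$ be the spectral density of $Y$. Use the superscript $G$ for the Gaussian series with spectral density $w$. Below, $Q$ stands for a polynomial with all of its zeros on the unit circle, and the implied constants depend only on $f$.

(i) We have $\beta(n)\asymp\beta^G(n)$. The series is absolutely regular if and only if $w=|Q|^2e^g$, where the Fourier coefficients of $g$ satisfy $\sum_k|k|\,|\hat g(k)|^2<\infty$.

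(ii) If $f$ also satisfies a Poincar\'e inequality, then $\alpha(n)\asymp\rho(n)\asymp\rho^G(n)$. The series is strongly mixing if and only if it is $\rho$-mixing, and this holds if and only if $w=|Q|^2\exp(g_1+\tilde g_2)$. Here $g_1$ and $g_2$ are real and continuous on the circle, and $\tilde g_2$ is the conjugate function of $g_2$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:gauss} to both series, and recall that $4\alpha(n)\le\rho(n)$. This gives the comparisons. The stated forms of $w$ characterize absolute regularity \citep{IS,IR} and $\rho$-mixing \citep{HS,sarason} of a stationary Gaussian sequence.
\end{proof}

\begin{example}\label{ex:lacunary}
Under the hypotheses of Corollary \ref{cor:spectral}(ii), a continuous positive spectral density implies $\rho$-mixing. For instance, take $a(z)=1+\frac14\sum_{k\ge1}k^{-2}z^{2^k}$ and logistic innovations. This series is $\rho$-mixing. Since $\sum_jja_j^2=\infty$, Corollary \ref{cor:explicit} shows that it is not absolutely regular.
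\end{example}

\subsection{Heavy Tails and Extremal Precision}\label{subsect:heavy}

We now drop the assumptions of Section \ref{subsect:gauss}, and suppose that $\eps_0$ is regularly varying with index $p>0$. That is, $\P(|\eps_0|>u)$ is regularly varying with exponent $-p$, and $\P(\eps_0/u\in\cdot)/\P(|\eps_0|>u)$ converges away from the origin to a measure $\nu$ with $\nu\{|x|>r\}=r^{-p}$. Fix $\delta\in(0,p)\cap(0,1]$.

We use the following result \citep[Corollary 4.2.1]{KS}. If the vectors $v_j\in\R^m$ satisfy $\sum_j\|v_j\|^\delta<\infty$, then
\begin{equation}\label{e:rv}
\frac{\P\big(\sum_jv_j\eps_j\in uC\big)}{\P(|\eps_0|>u)}\longrightarrow\sum_j\nu\{x:xv_j\in C\},\qquad u\to\infty.
\end{equation}
This holds for Borel sets $C$ that are bounded away from the origin and whose boundary is null for the limit measure. The mean of $\eps_0$, if it exists, is immaterial because $\delta\le1$.

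\citet{VSC} use \eqref{e:rv} to compute the precision of linear predictors of extremes. We use it for a predictor that looks at the shape of the future path, which reveals the age of a large innovation. For related computations of the maximal correlation of stable vectors, see \citet{CC}.

\begin{proposition}\label{prop:rho}
Let $a\in\ell^\delta$. Suppose that there are no $m\ge1$ and $c\in\R$ such that $a_{j+m}=ca_j$ for all large $j$. Then $\rho(n)=1$ for every $n$.
\end{proposition}

\begin{proof}
Infinitely many $a_j$ are non-zero and $\rho$ is non-increasing, so we may assume that $a_n\ne0$. For $T\ge1$ and $\theta>0$, define
\[
E_u=\{|\eps_{-n}|>u\},\qquad
B_u=\Big\{|Y_0|>|a_n|u,\ \max_{0\le t\le T}\Big|\frac{Y_t}{Y_0}-\frac{a_{n+t}}{a_n}\Big|<\theta\Big\},
\]
and let
\[
J=\Big\{j\ge0:\ a_j\ne0,\ \max_{0\le t\le T}\Big|\frac{a_{j+t}}{a_j}-\frac{a_{n+t}}{a_n}\Big|<\theta\Big\}.
\]
The innovation $\eps_{-j}$ enters $(\eps_{-n},Y_0,\dots,Y_T)$ with the coefficient vector $(1_{\{j=n\}},a_j,\dots,a_{j+T})$. For all but countably many $\theta$, the boundary condition in \eqref{e:rv} holds, and as $u\to\infty$,
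\[
\P(B_u\mid E_u)\to1,\qquad\P(E_u\mid B_u)\to\lambda:=\frac{|a_n|^p}{\sum_{j\in J}|a_j|^p}.
\]
The probabilities of both events tend to zero, so the correlation of their indicators tends to $\sqrt\lambda$. Thus $\rho(n)\ge\sqrt\lambda$.

As $T\uparrow\infty$ and $\theta\downarrow0$, the set $J$ decreases to the set of $j$ for which $(a_{j+t})_{t\ge0}$ is a non-zero multiple of $(a_{n+t})_{t\ge0}$. By hypothesis, that set is $\{n\}$. Dominated convergence gives $\lambda\to1$.
\end{proof}

\begin{example}\label{ex:AR2}
For $0<c<1/2$, the AR(2) filter $g_c(z)=1/\{(1-cz)(1-2cz)\}$ has coefficients $(2^{j+1}-1)c^j$, to which Proposition \ref{prop:rho} applies. With Student innovations, this series is absolutely regular at a geometric rate, by Theorem \ref{thm:rate}. Yet $\rho(n)=1$ for all $n$, however many degrees of freedom the innovations have.
\end{example}

Strong mixing concerns events that are not rare. We reach them by counting rare events over many independent copies, a standard use of the central limit theorem in the theory of mixing \citep{bradley}.

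\begin{theorem}\label{thm:heavy}
For every regularly varying innovation density, there is a filter with $a,b\in\ell^\delta$ such that $\alpha(n)=1/4$ for all $n$. If $p>2$, the resulting series has a continuous positive spectral density.
\end{theorem}

\begin{proof}
Let $[a]=\sum_j|a_j|^\delta$. This is submultiplicative, and $[a-a']$ is a complete metric on $\ell^\delta$. For $a\in\ell^\delta$, let $Y^a$ be the series with filter $a$. Let $\alpha_a(n)$ be the strong mixing coefficient between $(\eps_s)_{s\le-n}$ and $(Y^a_t)_{t\ge0}$. It is a supremum of covariances of continuous $[0,1]$-valued functions of finitely many coordinates. Since $\E|Y^a_t-Y^{a'}_t|^\delta\le[a-a']\,\E|\eps_0|^\delta$, it is lower semicontinuous in $a$.

Let $q$ be a polynomial of degree $d$ with $q(0)=1$ and no zeros in the closed unit disc. Put $a(z)=g_c(z^m)/q(z)$, with $g_c$ as in Example \ref{ex:AR2}. We claim that for fixed $q$, $c$ and $n$,
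\begin{equation}\label{e:seasonal}
\alpha_a(n)\to1/4\qquad\text{as }m\to\infty.
\end{equation}
Applying the filter $q$ to $Y^a$ produces a series $\tilde Y$ with filter $g_c(z^m)$, and $(\tilde Y_t)_{t\ge d}$ is a function of $(Y^a_t)_{t\ge0}$. For $t=d,\dots,m-n$, the sequences $(\eps_{t+mk},\tilde Y_{t+mk})_{k\in\Z}$ are independent copies of the AR(2) model. In each copy, the indices $k\le-1$ correspond to times at most $-n$, and the indices $k\ge0$ to times at least $d$.

By Example \ref{ex:AR2}, there are a centered function of the innovations with $k\le-1$ and a centered function of the observations with $k\ge0$, both of unit variance, whose correlation $r$ is as close to one as we wish. Sum each function over the copies. By the bivariate central limit theorem, the covariance of the indicators that the two sums are positive tends to $\arcsin(r)/(2\pi)$. Letting $r\uparrow1$ proves \eqref{e:seasonal}, since a strong mixing coefficient never exceeds $1/4$.

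The function $1/a$ is again a polynomial with no zeros in the closed unit disc. Moreover,
\[
[a-1/q]\le[1/q]\,[g_c-1],\qquad[1/a-q]\le[q]\,[1/g_c-1].
\]
Both bounds are independent of $m$ and tend to zero with $c$. We can therefore iterate the construction, starting from $a^{(0)}=1$ and $r_0=1$. Given $a^{(k-1)}$ and $r_{k-1}$, take $q=1/a^{(k-1)}$ and choose first $c$ and then $m$, so that the new filter satisfies
\[
[a^{(k)}-a^{(k-1)}]\le\frac{r_{k-1}}2,\qquad\Big[\frac1{a^{(k)}}-\frac1{a^{(k-1)}}\Big]\le2^{-k},\qquad\alpha_{a^{(k)}}(k)>\frac14-\frac1k .
\]
By lower semicontinuity, there is a positive $r_k\le r_{k-1}/2$ such that the last inequality holds for all filters within distance $r_k$ of $a^{(k)}$.

The filters converge in $\ell^\delta$ to a limit $a$ with $[a-a^{(k)}]\le r_k$ for all $k$, and their inverses converge to $b$. Hence the limiting series is invertible, and $\alpha(n)\ge\alpha_a(k)>1/4-1/k$ for all $k\ge n$. Finally, $a,b\in\ell^1$, so $a(z)$ is continuous and has no zeros on the closed unit disc. This gives the last assertion.
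\end{proof}

\begin{remark}
Student laws have finite Fisher information, and they can have any prescribed finite number of moments. In view of Example \ref{ex:lacunary}, Theorem \ref{thm:heavy} shows that no such moment condition can replace the Poincar\'e inequality in Corollary \ref{cor:spectral}(ii). For absolute regularity, by contrast, two moments are enough for the Gaussian criterion to hold.
\end{remark}

\appendix
\section{Appendix}

\subsection{Additional Information for Section \ref{sect:beta}}

\subsubsection{Proofs of Lemmas \ref{lem:signs} and \ref{lem:V}}\label{app:series}

\begin{proof}[Proof of Lemma \ref{lem:signs}]
We work conditionally on $(|\eta_j|)$, so that the signs of the $\eta_j$ are independent and uniform. A convergent series with random signs has square-summable terms. Hence $\sigma_t<\infty$, $\E Z_t^2=\sigma_t^2$ and $\E Z_t^4\le3\sigma_t^4$.

For a finite set $F$ of indices, let $S_F=\sum_{t\in F}Z_t^2$. The Cauchy--Schwarz inequality gives $\E S_F^2\le3(\E S_F)^2$. By the Paley--Zygmund inequality,
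\begin{equation}\label{e:PZ}
\P\Big(S_F\ge\frac14\sum_{t\in F}\sigma_t^2\Big)\ge\frac3{16}.
\end{equation}
One direction of (i) follows from $\E|Z_t|^\gamma\le\sigma_t^\gamma$. The other follows from \eqref{e:weights} and from \eqref{e:PZ} with $F=\{t\}$. The upper bound in (ii) is Jensen's inequality. The lower bound follows from \eqref{e:PZ} on letting $F$ increase to the set of all indices. Averaging over $(|\eta_j|)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:V}]
(i) The formula for the second moment is immediate. If $\|c\|_2=1$, then $V(c)^2\ge W:=\sum_jc_j^2\min(1,\eta_j^2)$. The variable $W$ lies in $[0,1]$ and has mean $w=\E\min(1,\eta_1^2)>0$. Therefore $\P(W\ge w/2)\ge w/2$.

(ii) For every $K>0$,
\[
\P(|\eps_0|\le K)\,\P(|\eps_0|>x+K)\le\P(|\eta_1|>x)\le2\,\P(|\eps_0|>x/2).
\]
So $\P(|\eta_1|>x)\asymp\min(1,x^{-p})$ for all $x>0$. For $r>p$, it follows that
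\[
\E\min(1,|x\eta_1|^r)=\int_0^1\P(|\eta_1|>u^{1/r}/x)\,du\le Cx^p .
\]
Taking $r=2$ gives $\P(V(c)>x)\le\sum_j\E\min(1,c_j^2\eta_j^2/x^2)\le C\|c\|_p^px^{-p}$. Conversely,
\[
\P(V(c)>x)\ge1-\exp\Big(-\sum_j\P(|c_j\eta_j|>x)\Big),
\]
and the sum is at least a constant times $\min(1,\|c\|_p^px^{-p})$.
\end{proof}

\subsubsection{Proof of Lemma \ref{lem:monotone}}\label{app:monotone}

\begin{proof}
Discarding coordinates can only decrease the distance. It is thus enough to treat sequences of finite length, with a constant that does not depend on the length. Assume that $x\ne0$, and put $u=x/\|x\|_2$ and $r=\min(1,\|x\|_2)$. With $\varphi=\arctan$, define
\[
S(y)=\sum_tu_t\big(\varphi(y_t)-\E\varphi(\eps_0)\big).
\]
The function $S$ is $1$-Lipschitz on $\ell^2$, and $s\mapsto S(y+su)$ is increasing. The range of $\varphi$ has length $\pi$, so
\begin{equation}\label{e:mono}
\pi\,\TV(\xi+N,\ \xi+N+x)\ge\E\Big[\varphi\big(S(\xi+N+ru)\big)-\varphi\big(S(\xi+N)\big)\Big].
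\end{equation}
The integrand is non-negative.

Let
\[
W=\sum_t\frac{u_t^2}{1+(|\xi_t|+L+1)^2}.
\]
Then $W\in[0,1]$, and its mean $w>0$ depends only on $L$ and $f$. Hence $\P(W\ge w/2)\ge w/2$. Also $\E S(\xi)^2\le\pi^2/4<3$, so $\P(|S(\xi)|>K)\le w/4$ for $K=\sqrt{12/w}$. By the independence of $N$ and $\xi$, the event
\[
\{\|N\|_2\le L,\ W\ge w/2,\ |S(\xi)|\le K\}
\]
has probability at least $w/8$. On this event, for $0\le s\le r$, the function $s\mapsto S(\xi+N+su)$ has derivative at least $W\ge w/2$ and absolute value at most $K+L+1$. The integrand in \eqref{e:mono} is therefore at least $rw/\{2+2(K+L+1)^2\}$ there, which proves the lemma.
\end{proof}

\end{document}
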